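\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cI{\mathcal I}
\def\cO{\mathcal O}
\def\m{\mathfrak m}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Stability of higher-order syzygy bundles on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

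\begin{abstract}
Let $(X,L)$ be a polarized abelian variety of dimension $g\geq 2$. We show that the kernel of the evaluation of $i$-jets of $L^d$ is slope stable when $d\geq g^{1/(g-1)}(i+1)$, in any characteristic. For $i=0$ this contains the theorem of Caucci--Lahoz, who asked whether $d\geq i+2$ always gives semistability. We show that it does not. In characteristic $0$, the optimal condition is $d\geq \frac{g}{g-1}(i+1)$, apart from finitely many triples $(g,i,d)$ that we leave undecided. For $g\geq 13$ we determine all the unstable cases.
\end{abstract}

\maketitle
\setlength{\parskip}{.06in}

\section{Introduction}
Let $A$ be an ample line bundle on a smooth projective variety $X$ over an algebraically closed field, and assume that $A$ separates $i$-jets at every point. The \emph{$i$-th order syzygy} (or \emph{kernel}) \emph{bundle} $R^i(A)$ is defined by the exact sequence
\[
0\to R^i(A)\to H^0(X,A)\otimes\cO_X\to P^i(A)\to 0,
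\]
where $P^i(A)$ is the bundle of principal parts. Thus $R^0(A)$ is the usual syzygy bundle $M_A$. If $A$ is very ample, $R^1(A)^\vee\otimes A$ is the normal bundle of the embedding given by $|A|$.

The results on the stability of these bundles closest to ours are the following:
\begin{enumerate}[\rm (1)]
\item on an elliptic curve, $R^i(A)$ is semistable for $\deg A\geq i+2$, by Ein--Lazarsfeld \cite{EL}. In higher genus and characteristic $0$, it is stable for $\deg A\gg0$, by Du--Sun \cite{DS}, after work of Ein--Niu \cite{EN};
\item for $i=0$, the bundle $M_{L^d}$ is slope stable for $L$ ample and $d\gg0$. This was proved for surfaces and conjectured in general by Ein--Lazarsfeld--Mustopa \cite{ELM}, and proved by Rekuski \cite{Rek};
\item for $i=0$ and $X$ an abelian variety, Caucci--Lahoz \cite[Theorem~1.1]{CL} proved that $M_{L^d}$ is Gieseker semistable for all $d\geq2$. They obtained slope stability under a numerical condition on the abelian subvarieties \cite[Theorem~1.5]{CL}.
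\end{enumerate}
Caucci and Lahoz asked whether their main theorem extends to all orders, that is, whether $R^i(L^d)$ is semistable on any polarized abelian variety for $d\geq i+2$ \cite[Remark~1.4]{CL}.

Put $\gamma_g:=g^{1/(g-1)}$. This sequence decreases from $\gamma_2=2$ to $1$. Our first result extends their theorem to all orders.

\begin{theorem}\label{thm:main}
Let $(X,L)$ be a polarized abelian variety of dimension $g\geq 2$, in any characteristic, and let $i\geq0$. If $d\geq\gamma_g(i+1)$, in particular if $d\geq 2(i+1)$, then $R^i(L^d)$ is slope stable with respect to $L$.
\end{theorem}

The question as posed, however, has a negative answer. The obstruction comes from elliptic curves, and in large dimension there is no other.

\begin{theorem}\label{thm:sharp}
Let $(X,L)$ be a polarized abelian variety of dimension $g\geq2$ in characteristic $0$, let $d\geq i+2$, and put
\[
u=1-\frac{i+1}{d},\qquad \nu=\frac{1}{d^g\chi(L)}\binom{i+g}{g}.
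\]
\begin{enumerate}[\rm (a)]
\item Suppose that $X$ contains an elliptic curve $E$ with $(L\cdot E)=1$. Then $R^i(L^d)$ is not slope semistable if $gu<1-\nu$, and it is not slope stable if $gu=1-\nu$.
\item Let $g\geq13$. Then $R^i(L^d)$ is slope stable in all the cases not listed in {\rm (a)}, and it is slope semistable when $gu=1-\nu$.
\item Let $3\leq g\leq12$ and $i\geq22$. Then $R^i(L^d)$ is slope stable if $gu\geq1$.
\end{enumerate}
\end{theorem}

On a product $E\times Y$ we can make $\nu$ arbitrarily small by increasing the polarization of $Y$. Hence the two theorems give the optimal uniform bound.

\begin{corollary}\label{cor:sharp}
Work in characteristic $0$, and let $g\geq2$ and $d\geq i+2$. Exclude the finitely many triples $(g,i,d)$ with
\begin{equation}\label{eq:open}
3\leq g\leq12,\qquad i\leq 21,\qquad \tfrac{g}{g-1}(i+1)\leq d<\gamma_g(i+1).
\end{equation}
Then $R^i(L^d)$ is semistable for every polarized abelian variety of dimension $g$ if and only if $d\geq\frac g{g-1}(i+1)$. In that case it is always slope stable.
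\end{corollary}

We do not decide the triples \eqref{eq:open}, and we do not classify the unstable cases for $g\leq12$. The answer to the question of \cite{CL} is negative for all $g\geq2$ and $i\geq g-1$. For $g\geq 13$, in characteristic $0$, it is positive exactly when $i\leq g-2$.

\begin{remark}[Normal bundles]
By Theorem~\ref{thm:main}, the normal bundle of $X$ embedded by $|L^d|$ is slope stable for all $d\geq4$, and for all $d\geq3$ if $g\geq5$. By Theorem~\ref{thm:sharp}(a), it is unstable for $d=3$ if $X$ is a product of two elliptic curves with a product polarization of degrees $1$ and $2$.
\end{remark}

We deduce Theorem~\ref{thm:main} from a statement that applies also to primitive line bundles and to arbitrary finite subschemes. For a non-empty finite subscheme $Z\subset X$, let $\beta(Z,A)$ be its \emph{vanishing threshold} \cite{JP,Alv}, recalled in Section~\ref{sec:2}. If $\beta(Z,A)<1$, the spaces $H^0(X,\cI_{Z+x}\otimes A)$, for $x\in X$, are the fibers of a subbundle $M_{A,Z}$ of $H^0(X,A)\otimes\cO_X$. When $Z$ is the $i$-th infinitesimal neighborhood of the origin, $M_{A,Z}=R^i(A)$.

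\begin{theorem}\label{thm:Z}
Let $(X,A)$ be a polarized abelian variety of dimension $g\geq2$, in any characteristic. If $\beta(Z,A)\leq1/\gamma_g$, then $M_{A,Z}$ is slope semistable with respect to $A$. In this case it is slope stable if and only if no non-trivial subgroup scheme of $K(A)$ preserves $Z$.
\end{theorem}

The constant $1/\gamma_g$ is optimal in every dimension (Remark~\ref{rem:optimal}).

Here is the plan of the proofs. Up to a twist, $M_{A,Z}$ is a pullback of the Fourier--Mukai transform of $\cI_Z\otimes A$ (compare \cite{EL,Alv}). A subsheaf of this transform determines linear series on the covers $[N]\colon X\to X$. Its rank gives their dimension, and its degree gives their growth under multiplication. We bound this growth from below with the Brunn--Minkowski inequality (Lemma~\ref{lem:growth}), and this yields Theorems~\ref{thm:Z} and~\ref{thm:main}. For Theorem~\ref{thm:sharp}, we improve the bound on the threshold when there is no elliptic curve of degree one (Lemma~\ref{lem:jets}), and we split off such curves one at a time (Lemma~\ref{lem:rows}).

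\subsection*{Notation}
Our conventions on stability are those of \cite{HL}. We write $\equiv$ for numerical equivalence, $x_+=\max(x,0)$, $[N]$ for multiplication by $N$, and $\tau_x$ for translation by $x$. The ideal of the origin is $\m$, and $Z_k$ is the subscheme defined by $\m^k$. The isogeny defined by $A$ is $\phi_A\colon X\to\widehat X$, and $K(A)$ is its kernel. We denote by $\Phi$ the Fourier--Mukai equivalence \cite{Muk}, and $\widehat A=\Phi(A)$.

\section{Stability of higher-order syzygy bundles}\label{sec:2}
Let $(X,A)$ be a polarized abelian variety of dimension $g$, and put $\chi=\chi(A)$ and $\phi=\phi_A$. We recall from \cite{Muk} that $\phi^*\widehat A\cong(A^{-1})^{\oplus\chi}$, and that $\Phi$ exchanges pullback and pushforward under dual isogenies. A sheaf $\cF$ is \emph{IT(0)} if $H^j(\cF\otimes\alpha)=0$ for all $j>0$ and all $\alpha\in\Pic^0X$, or equivalently if $\Phi(\cF)$ is a sheaf. By the exchange property, a sheaf is IT(0) if and only if its pullback under an isogeny is.

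For a finite subscheme $Z$, the threshold $\beta(Z,A)$ is the infimum of the positive numbers $a/N^2$ such that $[N]^*\cI_Z\otimes A^a$ is IT(0). We use the following facts, valid in any characteristic (see \cite[Theorem~5.2]{JP} and \cite[Theorem~1.1(2), \S\S2--3]{Alv}):
\begin{enumerate}[\rm (T1)]
\item $[N]^*\cI_Z\otimes A^a$ is IT(0) whenever $a/N^2>\beta(Z,A)$, and $\beta(Z,A^d)=\beta(Z,A)/d$;
\item $\beta(Z,A)\leq s$ if $H^1(\cI_Z\otimes B)=0$ for one line bundle $B\equiv sA$, where $s>0$;
\item $\beta(Z_{j+k},A)\leq\beta(Z_j,A)+\beta(Z_k,A)$ and $\beta(Z_1,A)\leq1$. In particular $\beta(Z_k,A)\leq k$.
\end{enumerate}

Assume that $\beta(Z,A)<1$. Then $G_Z:=\Phi(\cI_Z\otimes A)$ is a subbundle of $\widehat A$. The quotient $\Phi(\cO_Z)$ is an iterated extension of elements of $\Pic^0\widehat X$. By base change,
\[
\phi^*G_Z\cong M_{A,Z}\otimes A^{-1}.
\]
For a coherent sheaf $F$ on $\widehat X$, we normalize the rank and the opposite of the degree as
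\[
r(F)=\frac{\rk F}{\chi},\qquad p(F)=-\frac{(c_1(\phi^*F)\cdot A^{g-1})}{(g-1)!\,\chi^2}.
\]
Stability on $\widehat X$ refers to the slope $-p/r$, that is, to the dual polarization. With $\nu=\operatorname{length}(Z)/\chi$, we have $r(G_Z)=1-\nu$ and $p(G_Z)=g$. Since $(A^{-1})^{\oplus\chi}$ is slope semistable,
\begin{equation}\label{eq:triv}
p(F)\geq g\,r(F)\quad\text{for all } F\subseteq\widehat A.
\end{equation}
For a subsheaf $F\subseteq G_Z$ we put
\[
\kappa(F)=r(G_Z/F)=1-\nu-r(F),\qquad \delta(F)=p(G_Z/F)=g-p(F).
\]
We call $F$ \emph{destabilizing} if $0<\rk F<\rk G_Z$ and its slope is at least that of $G_Z$. The last condition reads
\begin{equation}\label{eq:destab}
\delta(F)\geq\frac{g}{1-\nu}\,\kappa(F),
\end{equation}
with equality exactly when the two slopes agree.

\subsection{Growth of linear series}
The next lemma is an asymptotic relative of the theorems of Macaulay and Green on Hilbert functions \cite{Gr}. The use of the Brunn--Minkowski inequality for linear series goes back to Okounkov; see \cite{LM,KK}.

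\begin{lemma}\label{lem:growth}
Let $g\geq2$, let $D\in|A^c|$ be smooth and irreducible, and let $y>0$. For $T$ in an unbounded set of positive integers, let $W_T$ be a space of sections of some line bundle on $X$. Assume that, for each fixed $\ell\geq1$ and for $T\to\infty$,
\[
\dim\big(W_T\cdot H^0(A^\ell)\big)-\dim W_T\leq\ell g\chi T^{g-1}\big(y^{g-1}+o(1)\big).
\]
Then $\dim W_T\leq\chi T^g(y^g+o(1))$. Moreover, for $\rho>0$, the sections vanishing to order at least $\lfloor\rho T/c\rfloor$ along $D$ form a subspace of $W_T$ of codimension at most
\[
\chi T^g\big(y^g-(y-\rho)_+^g+o(1)\big).
\]
\end{lemma}

\begin{proof}
Put $h=g-1$ and $v=(A^h\cdot D)/h!=cg\chi$, and fix $0<\eta<1$. We claim that, for $\ell\gg0$, every non-zero space $U$ of sections of any line bundle on $D$ satisfies
\begin{equation}\label{eq:BM}
\dim\big(U\cdot H^0(A^\ell|_D)\big)-\dim U\geq(1-\eta)\,\ell h\,v^{1/h}(\dim U)^{1-1/h}.
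\end{equation}
A flag on $D$ defines a valuation $\val$ on non-zero sections, with values in $\mathbb Z^h$. It is additive on products, and $\#\val(U)=\dim U$. The Okounkov body $\Delta$ of $A|_D$ has volume $v$ \cite[Theorem~A]{LM}. If $K$ is a compact subset of the interior of $\Delta$, then $\Gamma_\ell:=\val(H^0(A^\ell|_D))$ contains $\ell K\cap\mathbb Z^h$ for $\ell\gg0$ (\cite[Theorem~1.6]{KK} and \cite[Lemma~2.2]{LM}). Take such a $K$ convex, of volume at least $(1-\eta)^hv$, and let $Q=[0,1)^h$. Applying the last fact to a slightly larger compact set, we get $\Gamma_\ell+Q\supseteq\ell K+Q$ for $\ell\gg0$. By the Brunn--Minkowski inequality,
\[
\#(\val(U)+\Gamma_\ell)\geq\vol\big(\val(U)+Q+\ell K\big)\geq\big((\dim U)^{1/h}+(1-\eta)\ell v^{1/h}\big)^h,
\]
which proves \eqref{eq:BM}.

Fix such an $\ell$, divisible by $c$ and so large that $V=H^0(A^\ell)$ surjects onto $H^0(A^\ell|_D)$. Let $W^j\subseteq W_T$ be the subspace of sections of order at least $j$ along $D$, and put
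\[
w_j=\dim W^j/W^{j+1},\qquad q_j=\dim(W^j\cdot V)-\dim W^j.
\]
Divide $W^j\cdot V$ by the $j$-th power of the equation of $D$ and restrict to $D$. The kernel contains $W^{j+1}\cdot V$, and the image is $(W^j/W^{j+1})\cdot H^0(A^\ell|_D)$. Hence $q_j\geq q_{j+1}$ and, if $w_j>0$, then \eqref{eq:BM} gives
\[
q_j-q_{j+1}\geq(1-\eta)\ell h\,v^{1/h}w_j^{1-1/h}.
\]
Furthermore, $V$ contains sections of each order $0,1,\dots,\ell/c$ along $D$, provided that $|A^c|$ is base point free, which we assume from now on and which is the only case we use. (In general, only the order $\ell/c-1$ can be missing, and one replaces $\ell/c$ by $\ell/c-2$ below; this has no effect in the limit $\ell\to\infty$.) So the graded piece of order $a$ of $W^j\cdot V$ has dimension at least $w_j$ for $j\leq a<j+\ell/c$, and at least $w_{a-\ell/c}$ for larger $a$. Summing over $a$, we get $q_j\geq(\ell/c)w_j$.

Define $z_j,y_j\geq0$ by $w_j=vT^hz_j^h$ and $cq_j/\ell=vT^hy_j^h$. Then $(y_j)$ is non-increasing, $y_0\leq y+o(1)$, and
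\[
z_j\leq y_j,\qquad y_j^h-y_{j+1}^h\geq s_j:=(1-\eta)h\,\frac cT\,z_j^{h-1}\quad\text{if }z_j>0.
\]
For $0\leq b\leq y$, the function $\omega(z)=(z^h-b^h)_+/z^{h-1}$, with $\omega(0)=0$, is continuous and non-decreasing. The intervals $[y_j^h-s_j,y_j^h]$, for $z_j>0$, lie in $[0,y_0^h]$, have disjoint interiors, and have length $O(1/T)$ uniformly in $j$. By uniform continuity,
\[
\frac cT\sum_j(z_j^h-b^h)_+\leq\sum_{z_j>0}\frac{s_j\,\omega(y_j)}{(1-\eta)h}
\leq\int_0^{y^h}\frac{\omega(s^{1/h})}{(1-\eta)h}\,ds+o(1)=\int_b^y\frac{z^h-b^h}{1-\eta}\,dz+o(1).
\]
Since $w_j/(\chi T^g)=g(c/T)z_j^h$, it follows that, for any $J$,
\[
\frac1{\chi T^g}\sum_{j<J}w_j\leq g\,\frac{cJ}{T}\,b^h+\frac{y^g-b^g-g(y-b)b^h}{1-\eta}+o(1).
\]
For the first assertion take $b=0$ and $J$ such that $W^J=0$. For the second take $J=\lfloor\rho T/c\rfloor$ and $b=(y-\rho)_+$, so that $(y-b)b^h=\rho b^h$. In both cases, let $\eta\to0$.
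\end{proof}

\subsection{Stability for finite subschemes}
We now turn Lemma~\ref{lem:growth} into an inequality between ranks and degrees.

\begin{proposition}\label{prop:key}
Let $g\geq2$ and $\beta(Z,A)\leq\beta<1$. Let $F\subseteq G_Z$ be a subsheaf, and write $p(F)=gy^{g-1}$ with $y\geq0$. Then
\[
r(F)\leq y^g\qquad\text{and}\qquad\kappa(F)\geq1-y^g-\beta^g+(y-1+\beta)_+^g.
\]
The first inequality holds for every subsheaf of $\widehat A$.
\end{proposition}

\begin{proof}
By continuity we may assume that $\beta>\beta(Z,A)$. By (T1) and Riemann--Roch we have $\nu\leq\beta^g$, which settles the case $F=0$. Let $F\neq0$, so that $y>0$ by \eqref{eq:triv}. The inclusion of $F$ is the transform of a morphism $\cE\to\cI_Z\otimes A$ in $D^b(X)$.

Fix a smooth very ample divisor $D\in|A^c|$. For each $N$, choose $x\in X$ such that $f=[N]\circ\tau_x$ satisfies $f^{-1}(Z)\cap D=\emptyset$. For $m>0$ consider the map
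\begin{equation}\label{eq:W}
\Hom(A^m,f^*\cE)\to H^0\big(f^*\cI_Z\otimes f^*A\otimes A^{-m}\big),
\end{equation}
and let $W(m)$ be its image. Clearly $W(m)\cdot H^0(A^\ell)\subseteq W(m-\ell)$ for $\ell<m$. Since $f$ is finite and flat and $\omega_X$ is trivial, $f^*$ is right adjoint to $f_*$. Put $C=\tau_{x*}A^m$ and $H=\Phi(f_*A^m)^\vee=[N]^*\widehat C^{\,\vee}$. Then $\Phi$ identifies \eqref{eq:W} with the inclusion $H^0(F\otimes H)\subseteq H^0(G_Z\otimes H)$. Thus $\dim W(m)=h^0(F\otimes H)$.

We have $\phi_C=\phi\circ[m]$ and $\phi_C^*H\cong([N]^*C)^{\oplus m^g\chi}$. Choose an exact sequence $F_{g-1}\to\dots\to F_0\to F\to0$, where each $F_j$ is a sum of line bundles. If $Q$ is one of these line bundles, then $\phi_C^*(Q\otimes H)$ is a sum of line bundles of class $m^2(\phi^*Q+(N^2/m)A)$. There is $\epsilon_0>0$, independent of $N$ and $m$, such that all these classes are ample for $m/N^2\leq\epsilon_0$. In that range each $Q\otimes H$ is IT(0), so $F\otimes H$ has no higher cohomology. Computing its Euler characteristic after pullback by $\phi_C$, we obtain
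\[
\dim W(m)=\chi N^{2g}P(m/N^2),
\]
where
\[
P(\epsilon)=\sum_{j=0}^g\frac{(\ch_j(\phi^*F)\cdot A^{g-j})}{(g-j)!\,\chi^2}\,\epsilon^j=r(F)-p(F)\epsilon+O(\epsilon^2).
\]
This is a form of the transformation formula of Jiang--Pareschi \cite[Proposition~2.3]{JP}.

Fix a small rational $\epsilon>0$, and define $y_\epsilon>0$ by $-P'(\epsilon)=gy_\epsilon^{g-1}$. Let $T=N^2$, with $N$ such that $\epsilon T$ is an integer, and put $W_T=W(\epsilon T)$. For fixed $\ell$,
\[
\dim\big(W_T\cdot H^0(A^\ell)\big)-\dim W_T\leq\chi T^g\big(P(\epsilon-\ell/T)-P(\epsilon)\big)=\ell g\chi T^{g-1}\big(y_\epsilon^{g-1}+o(1)\big).
\]
So Lemma~\ref{lem:growth} applies, and gives $P(\epsilon)\leq y_\epsilon^g$. Up to here $Z$ could have been empty.

Now let $\rho=1-\epsilon-\beta>0$ and $J=\lfloor\rho T/c\rfloor$. As $D$ misses $f^{-1}(Z)$, the sections in $W_T$ of order at least $J$ along $D$ come from $H^0(f^*\cI_Z\otimes B)$, where $B\equiv aA$ and $a=T-\epsilon T-cJ\in[\beta T,\beta T+c)$. By (T1), this space has dimension $\chi T^g(\beta^g-\nu+o(1))$. The second part of Lemma~\ref{lem:growth} gives
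\[
P(\epsilon)\leq y_\epsilon^g-(y_\epsilon-\rho)_+^g+\beta^g-\nu.
\]
Both assertions follow by letting $\epsilon\to0$.
\end{proof}

We record some elementary properties of this bound.

\begin{lemma}\label{lem:psi}
Let $g\geq2$ and $0\leq\beta<1$. For $\delta\in[0,g]$, write $\delta=g(1-y^{g-1})$ with $y\in[0,1]$, and put
\[
\xi=1-y^g,\qquad\psi_\beta(\delta)=1-y^g-\beta^g+(y-1+\beta)_+^g.
\]
Then $\psi_\beta$ is concave, $\psi_\beta(g)=1-\beta^g$, and
\[
\psi_\beta(\delta)\geq\frac{1-\beta^g}{g}\,\delta,\qquad\psi_\beta(\delta)\geq(1-\beta^{g-1})\,\xi,\qquad\delta\leq(g-1)\xi+\xi^2.
\]
\end{lemma}

\begin{proof}
We have $(g-1)\psi_\beta'(\delta)=y\,\theta((1-\beta)/y)$, where $\theta(z)=1-(1-z)_+^{g-1}$. Since $\theta$ is concave and $\theta(0)=0$, this is non-decreasing in $y$. So $\psi_\beta$ is concave, and the first inequality follows from $\psi_\beta(0)=0$. For $y\leq1$ we have $(y-1+\beta)_+\leq\beta y$, hence $d\psi_\beta/d\xi\geq1-\beta^{g-1}$, which gives the second. Finally, $\delta=g(1-(1-\xi)^{(g-1)/g})$ is a power series in $\xi$ with linear term $(g-1)\xi$ and with non-negative coefficients of sum $g$.
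\end{proof}

If $F$ is destabilizing, then $(1-\nu)y^{g-1}\leq r(F)\leq y^g$ and $r(F)<1-\nu$. Therefore
\begin{equation}\label{eq:apriori}
1-\nu\leq y<1,\qquad r(F)\geq(1-\nu)^g\geq1-g\nu.
\end{equation}

The next lemma passes from $G_Z$ to $M_{A,Z}$. The isogeny $\phi$ may be inseparable.

\begin{lemma}\label{lem:pullback}
Let $g\geq2$ and $\beta(Z,A)<1$, and let $S\subseteq K(A)$ be the scheme-theoretic stabilizer of $Z$. Then $M_{A,Z}$ is slope semistable if and only if $G_Z$ is. It is slope stable if and only if $G_Z$ is slope stable and $S=0$. For $Z=Z_k$ we have $S=0$.
\end{lemma}

\begin{proof}
Write $G=G_Z$ and $K=K(A)$. We first show that
\begin{equation}\label{eq:end}
\dim\End(\phi^*G)=\operatorname{length}(S).
\end{equation}
Let $\pi,\sigma\colon X\times K\to X$ be the projection and the sum, so that $\sigma^*A\cong\pi^*A$ and $\phi^*\phi_*=\pi_*\sigma^*$. Since $\phi$ is self-dual, $\phi^*G=\Phi(\phi_*(\cI_Z\otimes A))$. Hence
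\[
\End(\phi^*G)\cong\End\big(\phi_*(\cI_Z\otimes A)\big)\cong\Hom(\pi_*\sigma^*\cI_Z,\cI_Z).
\]
The sheaf $\pi_*\sigma^*\cI_Z$ has finite colength in $H^0(\cO_K)\otimes\cO_X$. As $g\geq2$, its morphisms to $\cO_X$ are the linear forms on $H^0(\cO_K)$. Such a morphism lands in $\cI_Z$ exactly when the form kills the coefficients, in a basis of $H^0(\cO_Z)$, of all elements in the image of $\sigma^*\cI_Z\to\cO_{Z\times K}$. These coefficients span the ideal of $S$, and \eqref{eq:end} follows. The ``only if'' statements are now clear.

Let $G$ be slope semistable, and let $F\subseteq\phi^*G$ be a non-zero saturated subsheaf. Then $\phi_*F$ is a saturated subsheaf of $G\otimes\phi_*\cO_X$. By \cite{Muk}, this bundle has a filtration with quotients $G\otimes\alpha$, where $\alpha\in\Pic^0\widehat X$ and $\phi^*\alpha\cong\cO_X$; so it is slope semistable. By Grothendieck--Riemann--Roch, $\phi^*\phi_*F$ and $F$ have the same slope. Hence $\phi^*G$ is slope semistable.

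Suppose moreover that $G$ is slope stable, that $S=0$, and that $F$ has the slope of $\phi^*G$. The first non-zero step of the induced filtration of $\phi_*F$ is a reflexive subsheaf of some $G\otimes\alpha$, of the same slope. So it equals $G\otimes\alpha$. By adjunction we get a non-zero morphism $\phi^*G\to F$, and \eqref{eq:end} forces $F=\phi^*G$.

Finally, the stabilizer of $Z_k$ is supported at the origin, and its Lie algebra consists of invariant vector fields $\partial$ with $\partial\m^k\subseteq\m^k$. If $\partial\neq0$, choose local coordinates with $(\partial x_1)(0)=1$ and $(\partial x_2)(0)=0$. Then $\partial(x_1x_2^{k-1})$ is congruent to $x_2^{k-1}$ modulo $\m^k$. So the Lie algebra is zero, and $S=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
By Lemma~\ref{lem:pullback}, it is enough to show that $G_Z$ is slope stable. Suppose that $F$ is destabilizing. Apply Proposition~\ref{prop:key} and Lemma~\ref{lem:psi} with $\beta=1/\gamma_g$, so that $\beta^{g-1}=1/g$. Together with \eqref{eq:destab} and \eqref{eq:apriori}, they give
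\[
\Big(1-\frac1g\Big)(1-y^g)\leq\kappa(F)\leq(1-\nu)(1-y^{g-1})\leq y-y^g.
\]
Thus $y^g-gy+g-1\leq0$, which is false for $0\leq y<1$.
\end{proof}

\begin{remark}[Optimality]\label{rem:optimal}
Let $(Y,\Theta)$ be principally polarized of dimension $g-1$, and let $E$ be an elliptic curve. Choose positive integers with $1/\gamma_g<\beta:=a^2/b<1$. On $X=E\times Y$, take $A=\cO_E(n\cdot0)\boxtimes\Theta^b$ and $Z=\{0\}\times\ker[a]_Y$. By the K\"unneth formula, $\beta(Z,A)\leq\beta$ for $n\gg0$, and $\nu=\beta^{g-1}/n$. The subsheaf $F=\Phi(A(-\{0\}\times Y))$ of $G_Z$ has $\kappa(F)=(1-\beta^{g-1})/n$ and $\delta(F)=(g-1)/n$. The ratio $\delta(F)/\kappa(F)$ is a constant greater than $g$. By \eqref{eq:destab}, $M_{A,Z}$ is not slope semistable for $n\gg0$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}
By (T1) and (T3), we have $\beta(Z_{i+1},L^d)\leq(i+1)/d\leq1/\gamma_g$. The stabilizer of $Z_{i+1}$ is trivial by Lemma~\ref{lem:pullback}. So $R^i(L^d)=M_{L^d,Z_{i+1}}$ is slope stable by Theorem~\ref{thm:Z}. \qed

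\subsection{Elliptic curves of degree one}
From now on the characteristic is $0$. If $E\subseteq X$ is an elliptic curve with $(L\cdot E)=1$, then $(X,L)\cong(E\times Y,L_E\boxtimes L_Y)$, where $Y$ is the kernel of the composition of $\phi_L$ with $\widehat X\to\widehat E$. These products are known to be extremal for the separation of jets \cite{Nak,AP}. We need the following quantitative version of this fact.

\begin{lemma}\label{lem:jets}
If $X$ contains no elliptic curve of $L$-degree one, then $\beta(Z_k,L)\leq\frac45(k+1)$ for all $k\geq1$.
\end{lemma}

\begin{proof}
It suffices to find a line bundle $B\equiv4L$ that separates $4$-jets at $0$. Indeed, (T2) then gives $\beta(Z_5,L)\leq4$, and (T3) gives $\beta(Z_k,L)\leq k-\lfloor k/5\rfloor\leq\frac45(k+1)$. By the K\"unneth formula we may assume that $(X,L)$ is not a product. If $g=1$, then $\deg L^4\geq8$ and we are done.

Let $g\geq2$. Then $|L|$ contains an integral divisor $\Theta=\{\vartheta=0\}$. If $|L|$ has a fixed component, this follows from the Decomposition Theorem \cite[Theorem~4.3.1]{BL}. Otherwise it follows from Bertini's theorem: if $|L|$ were composed with a pencil, with $n\geq2$ components in its general member, we would get $n^g\leq h^0(L)\leq n+1$. For a smooth point $a\in\Theta$, let $l_a\in\m/\m^2$ be the leading form of $\tau_a^*\vartheta$, defined up to a scalar. The Gauss map $a\mapsto[l_a]$ of an integral ample divisor is dominant \cite[\S4.4]{BL}.

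Put $B=(L\otimes[-1]^*L)^2$. We show that $H^0(B\otimes\m^j)\to\m^j/\m^{j+1}$ is surjective for $0\leq j\leq4$. As is classical, $\tau_a^*\vartheta\cdot[-1]^*\tau_a^*\vartheta$ is a section of $L\otimes[-1]^*L$ with leading form $l_a^2$. These squares span $\m^2/\m^3$, and their pairwise products settle the case $j=4$.

For $j\leq3$, choose $w\in X$ such that $\prod_{s=1}^4\tau_{a_s}^*\vartheta$ is a section of $B$ whenever $\sum a_s=w$. Given general $a_1,\dots,a_j\in\Theta$, the remaining points can be taken outside $\Theta$. This is clear for $j\leq2$, and for $j=3$ it holds because $\Theta+\Theta=X$. The leading forms $l_{a_1}\cdots l_{a_j}$ so obtained span $\m^j/\m^{j+1}$.
\end{proof}

Fix $d$. For a polarized abelian variety $(Y,L_Y)$ and $0\leq j<d$, write
\[
G^Y_j=\Phi(\m^j\otimes L_Y^d).
\]
The invariants $r,p,\kappa,\delta$ of its subsheaves are taken with respect to $A_Y=L_Y^d$ and the dimension of $Y$. Given $t>0$, we put
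\[
e(F)=t\kappa(F)-\delta(F)\qquad\text{for }F\subseteq G_j^Y.
\]

\begin{lemma}\label{lem:rows}
Let $(X,L)=(E\times Y,L_E\boxtimes L_Y)$, with $\deg L_E=1$ and $h=\dim Y\geq1$. Let $1\leq k<d$, $u=1-k/d$, $\nu=1-r(G_k^X)$, and $F\subseteq G^X_k$. Then there are subsheaves $F_j\subseteq G_j^Y$, for $0\leq j\leq k$, whose invariants $\kappa_j,\delta_j,e_j$ satisfy $\delta_j\geq\delta_0$ and
\begin{align}
e(F)&\geq(tu-1)\kappa_0-u\delta_0+\frac1d\sum_{j=1}^ke_j,\label{eq:rows1}\\
e_0&\leq e(F)+1-r(F)+t\nu.\label{eq:rows2}
\end{align}
\end{lemma}

\begin{proof}
Let $\alpha\in\widehat E$ be general, and filter $H^0(A_E\otimes\alpha)$ by the order of vanishing at $0$. The orders that occur are $a=0,\dots,d-1$. This induces a filtration on
\[
F|_{\{\alpha\}\times\widehat Y}\subseteq H^0(A_E\otimes\alpha)\otimes G_0^Y,
\]
with graded pieces $F^a\subseteq G_0^Y$. If a section has multiplicity at least $k$ at the origin and order $a$ along $\{0\}\times Y$, its leading coefficient has multiplicity at least $k-a$. Thus $F^a\subseteq G^Y_{(k-a)_+}$. Put $S=\sum_aF^a\subseteq G_0^Y$.

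For general $\eta\in\widehat Y$, let $V=H^0(A_Y\otimes\eta)$ and $F'=F|_{\widehat E\times\{\eta\}}\subseteq\widehat{A_E}\otimes V$. The definitions give
\[
r(F)=\frac1d\sum_ar(F^a),\qquad p(F)=-\frac{\deg F'}{\dim V}+\frac1d\sum_ap(F^a).
\]
No twist of $F'$ by a line bundle of degree $0$ has sections. Hence $F'=\Phi(\cE)$ for a vector bundle $\cE$ on $E$ of rank $-\deg F'$, and its inclusion comes from a morphism $\cE\to A_E\otimes V$. Let $\cE'$ be the saturation of the image. The fiber of $F$ at $(\alpha,\eta)$ consists of sections of $\cE'\otimes\alpha$. The leading coefficient at $0$ of any such section lies in the fiber $\cE'(0)\subseteq V$. Therefore $\rk S\leq\rk\cE'\leq-\deg F'$. In terms of the additive function $\lambda=p-tr$, we obtain
\begin{equation}\label{eq:lambda}
\lambda(F)\geq r(S)+\frac1d\sum_{a=0}^{d-1}\lambda(F^a).
\end{equation}

Choose $F_0\subseteq S$ minimizing $\lambda$ among all subsheaves of $S$, zero included. For $1\leq j\leq k$,
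\[
\lambda(F_0\cap F^{k-j})=\lambda(F^{k-j})+\lambda(F_0)-\lambda(F_0+F^{k-j})\leq\lambda(F^{k-j}).
\]
Let $F_j$ be whichever of the two sheaves $F_0\cap F^{k-j}\subseteq F_0\cap G_j^Y$ has the smaller value of $p$. In either case $\lambda(F_j)\leq\lambda(F^{k-j})$. Moreover $p(F_j)\leq p(F_0\cap G_j^Y)\leq p(F_0)$, because $F_0/(F_0\cap G_j^Y)$ embeds in $G_0^Y/G_j^Y$, which is slope semistable of degree $0$. So $\delta_j\geq\delta_0$. Using $\lambda(F_0)\leq\lambda(F^a)$ for $a\geq k$, we deduce from \eqref{eq:lambda} that
\[
\lambda(F)\geq r(F_0)+u\lambda(F_0)+\frac1d\sum_{j=1}^k\lambda(F_j).
\]
On the other hand, $\lambda(G_k^X)=1+u\lambda(G_0^Y)+\frac1d\sum_{j=1}^k\lambda(G_j^Y)$. Subtracting gives \eqref{eq:rows1}.

Finally, \eqref{eq:lambda} and $r(S)\geq r(F)$ give $\lambda(F_0)\leq\lambda(F)-r(F)$. This is \eqref{eq:rows2}, since $\lambda(G_0^Y)=h-t$ and $\lambda(G_k^X)=h+1-t(1-\nu)$.
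\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
Put $k=i+1$, so that $u=1-k/d$. By Lemma~\ref{lem:pullback}, we may work with $G_k^X$ in place of $R^i(L^d)$. Since $d\geq k+1$,
\begin{equation}\label{eq:nu}
\nu\leq\prod_{s=0}^{g-1}\frac{k+s}{(s+1)d}\leq2^{1-g}.
\end{equation}

For (a), write $X=E\times Y$. Restriction of sections to $E\times\{0\}$ maps $G_k^X$ to the pullback of $G_k^E$. This map is surjective, because every line bundle numerically equivalent to $L_Y^d$ is base point free. Its kernel $F$ has $\kappa(F)=u/\chi(A_Y)$ and $\delta(F)=1/\chi(A_Y)$, and it is non-zero by \eqref{eq:nu}. So (a) follows from \eqref{eq:destab}.

Under the hypotheses of (b) or of (c), we have
\begin{equation}\label{eq:45}
\tfrac45(k+1)\leq d/\gamma_g.
\end{equation}
In (b) this holds because $\gamma_g\leq\gamma_{13}<\frac54$. In (c) we have $\frac45(k+1)\leq0.835\,k$ and $d\geq\frac g{g-1}k$, while $\frac{g}{(g-1)\gamma_g}>0.835$ for $3\leq g\leq12$; the minimum, at $g=5$, is $0.8359\ldots$

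If $X$ has no elliptic curve of degree one, we conclude by \eqref{eq:45}, Lemma~\ref{lem:jets} and Theorem~\ref{thm:Z}. If $d\geq2k$, we conclude by Theorem~\ref{thm:main}. So we assume that $X$ has such a curve, that $d<2k$, and that $gu\geq1-\nu$. Put
\[
t=\max(g,1/u).
\]
Then $t\leq g/(1-\nu)\leq2g$, and $t<g/(1-\nu)$ if $gu>1-\nu$. In case (c) we have $t=g$; also $d-k\geq k/(g-1)>2$, so that $d-k\geq3$ and $d\geq26$. By \eqref{eq:destab}, both (b) and (c) follow if we show that \emph{every destabilizing subsheaf $F\subseteq G_k^X$ satisfies $e(F)\geq0$.}

\emph{Step 1. Let $(Y,L_Y)$ be any polarized abelian variety of dimension $n$, with $1\leq n\leq g-1$, and let $1\leq k'\leq k$. Then $e(F)\geq0$ for every subsheaf $F\subseteq G_{k'}^Y$.}

We may assume that $\delta(F)>0$. For $\beta(Z_{k'},A_Y)\leq\beta<1$ we have
\begin{equation}\label{eq:linear}
\kappa(F)\geq\frac{1-\beta^n}{n}\,\delta(F).
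\end{equation}
For $n\geq2$ this is Proposition~\ref{prop:key} with Lemma~\ref{lem:psi}. For $n=1$ the bundle $G^Y_{k'}$ has degree $-1$, and its non-zero subsheaves have negative degree. So $F=0$, $\delta(F)=1$ and $\kappa(F)=1-k'/\deg A_Y\geq1-\beta$.

We argue by induction on $n$. If $n=1$, take $\beta=k/d$ in \eqref{eq:linear} and use $tu\geq1$. If $Y$ has no elliptic curve of degree one, we can take $\beta=1/\gamma_g$ by Lemma~\ref{lem:jets} and \eqref{eq:45}, and then
\[
\frac{1-\beta^n}n\geq\frac{1-\beta^{g-1}}{g-1}=\frac1g\geq\frac1t.
\]

Otherwise $Y$ is the product of an elliptic curve of degree one and a factor of dimension $h=n-1\geq1$. Apply Lemma~\ref{lem:rows}, with $k'$ and $u'=1-k'/d\geq1/t$ in place of $k$ and $u$. By induction $e_j\geq0$ for $j\geq1$, so \eqref{eq:rows1} gives $e(F)\geq0$ if $\delta_0\leq0$. Let $\delta_0>0$. Then $\kappa_0\geq\delta_0/h$ by \eqref{eq:triv}. From \eqref{eq:linear} with $\beta=j/d$, together with $e_j\geq0$ and $\delta_j\geq\delta_0$, we get
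\[
e_j\geq\Big(\frac{t(1-(j/d)^h)}h-1\Big)\delta_0.
\]
Substituting in \eqref{eq:rows1},
\[
e(F)\geq\frac{\delta_0}h\big(t(1-s)-n\big),\qquad\text{where }s=\frac1d\sum_{j=1}^{k'}\Big(\frac jd\Big)^h.
\]
By convexity, $s\leq(1-w)^n/n$, where $w=1-(k+\frac12)/d>0$. If $n\leq g-2$, then $t(1-s)\geq(n+2)(1-1/n)\geq n$. Let $n=g-1$. We have $w\geq u/2\geq1/(4g)$ in case (b), and $w\geq5u/6\geq5/(6g)$ in case (c). In both cases $n^2w\geq1$. Hence $s\leq1/(n(1+nw))\leq1/g$, and again $t(1-s)\geq n$.

\emph{Step 2. Conclusion.}

Suppose that $F\subseteq G_k^X$ is destabilizing and $e(F)<0$. Write $X=E\times Y$, with $h=\dim Y=g-1\geq2$, and apply Lemma~\ref{lem:rows}. By Step~1 we have $e_j\geq0$ for $j\geq1$, so $\delta_0>0$ by \eqref{eq:rows1}. Let $\xi\in(0,1]$ be the number attached to $\delta_0$ in Lemma~\ref{lem:psi}, in dimension $h$. That lemma and Proposition~\ref{prop:key} give
\begin{equation}\label{eq:xi}
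\kappa_0\geq\xi,\qquad e_0\geq g\xi-\delta_0\geq\xi(2-\xi).
\end{equation}
By \eqref{eq:rows2} and \eqref{eq:apriori}, it follows that $\xi(2-\xi)\leq(g+t)\nu$.

In case (b), this and \eqref{eq:nu} give $\xi\leq6g2^{-g}$. In case (c), the first inequality in \eqref{eq:nu} gives
\[
g^2\nu\leq g^2\Big(1-\frac1g\Big)^g\prod_{s=1}^{g-1}\frac{23+s}{23(s+1)}\leq0.51,
\]
the middle term being largest for $g=3$. Then $\xi(2-\xi)\leq1.02/g$, so $\xi\leq0.2$ and $\xi\leq0.58/g$. In both cases $\xi\leq\frac12$.

Let $1\leq j\leq d/2$, so that $j<k$, and put $\beta=j/d$. By Proposition~\ref{prop:key} on $Y$, we have $e_j\geq g\psi_\beta(\delta_j)-\delta_j$, with $\delta_j\in[\delta_0,h]$. The right-hand side is concave in $\delta_j$, so it suffices to bound it at the two endpoints. By Lemma~\ref{lem:psi} and \eqref{eq:xi}, its value at $\delta_0$ is at least $\xi(2-\xi-g\beta^{g-2})$. Its value at $h$ is
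\[
1-g\beta^{g-1}\geq\tfrac12(2-g\beta^{g-2})\geq\xi(2-g\beta^{g-2}),
\]
because $\beta\leq\frac12$ and $g\beta^{g-2}\leq\frac32$. Therefore
\[
e_j\geq\xi\big(2-\xi-g(j/d)^{g-2}\big)\qquad\text{for }1\leq j\leq d/2.
\]
We also have
\[
\frac gd\sum_{j\leq d/2}\Big(\frac jd\Big)^{g-2}\leq\frac{g2^{3-g}}{d^2}\sum_{j\leq d/2}j\leq g2^{-g}\Big(1+\frac2d\Big).
\]
Moreover, $tu\geq1$, $t\geq g$ and \eqref{eq:xi} give $(tu-1)\kappa_0-u\delta_0\geq u\xi(2-\xi)-\xi$. Insert these bounds in \eqref{eq:rows1}, using $e_j\geq0$ for the remaining $j$ and $\lfloor d/2\rfloor\geq(d-1)/2$. We get
\[
\frac{e(F)}\xi\geq\Sigma:=\Big(1-\frac\xi2\Big)\Big(1+2u-\frac1d\Big)-1-g2^{-g}\Big(1+\frac2d\Big).
\]

In case (b), we have $2u-1/d\geq u\geq1/(2g)$. So $\Sigma\geq\frac1{2g}-8g2^{-g}$, which is positive for $g\geq13$. In case (c), we have $u\geq1/g$ and $d\geq26$, so
\[
g\Sigma\geq1.71-\frac{0.58}g-\frac g{26}-1.08\,g^22^{-g}.
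\]
This exceeds $0.18$ for $g=3$, and it is at least $1.71-0.145-0.462-1.08>0$ for $4\leq g\leq12$. In both cases $e(F)>0$, a contradiction. \qed

\end{document}
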